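\documentclass[a4paper,oneside,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}

\newcommand{\E}{\hat{\mathbb{E}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{L_{ip}(\Omega)}
\newcommand{\Lt}{L_G^{1,\tau+}(\Omega)}

\begin{document}

\title{A short proof of the strong Markov property for stochastic differential
equations driven by $G$-Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}. We give a short proof of the theorem of Hu, Ji and Liu that
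stochastic differential equations driven by $G$-Brownian motion ($G$-SDEs) have
the strong Markov property at optional times. The conditional $G$-expectation at
an optional time $\tau$ is defined by an explicit formula. A single inequality,
obtained by gluing measures slightly after $\tau$, shows that the formula is well
posed and defines a contraction. The theorem then follows by discretizing the
random variable, with the conditioning time held fixed.

\section{Introduction}

A classical diffusion starts afresh at an optional time $\tau$. If $X^x$ solves a
time-homogeneous SDE with Lipschitz coefficients and initial point $x$, then
\[
E_P[\varphi(X^x_{\tau+t_1},\dots,X^x_{\tau+t_m})\,|\,\F_{\tau+}]
=E_P[\varphi(X^y_{t_1},\dots,X^y_{t_m})]_{y=X^x_\tau}.
\]
The textbook proof rounds $\tau$ up to a grid and passes to the limit by dominated
convergence; see \cite{KS} for background.

In Peng's theory of $G$-expectation \cite{Peng}, $E_P$ is replaced by a sublinear
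expectation $\E$, a supremum over measures that may be mutually singular. Dominated
convergence is then lost, and conditional expectations are at first available only
at deterministic times. Hu, Ji and Liu \cite{HJL} constructed a conditional
expectation $\E_{\tau+}$ at optional times and proved, in their Theorem 4.2, that
solutions of $G$-SDEs satisfy
\begin{equation}\label{intro}
\E_{\tau+}[\varphi(X^x_{\tau+t_1},\dots,X^x_{\tau+t_m})]
=\E[\varphi(X^y_{t_1},\dots,X^y_{t_m})]_{y=X^x_\tau}.
\end{equation}
They build the operator in three stages. The construction rests on a consistency
identity \cite[Proposition 3.9]{HJL}, proved by approximating measurable partitions
by compact sets and then by continuous functions, followed by a backward induction.
To reach (\ref{intro}), they compare the operators attached to different optional
times, prove continuity in $\tau$, and apply Kolmogorov's tightness criterion. The
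same construction is used in \cite{LPW} for a generalized $G$-Brownian motion.

Here we prove (\ref{intro}) for the same operator, under the same hypotheses, and
without these steps. For a cylinder function $\xi$, the process $t\mapsto\E_t[\xi]$
has continuous paths, and we simply evaluate it at $\tau$. The only real difficulty
is to show that this operation is a contraction, also when it is combined with
events of $\F_{\tau+}$. This is done in Lemma \ref{key}. We follow a given measure
until time $\tau+\varepsilon$ and then switch to a nearly optimal one, taken from a
fixed countable list. The delay preserves the events of $\F_{\tau+}$, and classical
optional sampling shows in one line that the new measure is dominated by $\E$. After
that, (\ref{intro}) follows from the Markov property at deterministic times, which
we also prove. From $G$-calculus we quote only the basic facts in Section 2, all of
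which concern deterministic times. No result of \cite{HJL} is used.

The ingredients have a history. Concatenation of measures is classical \cite{SV},
and the link between time consistency, supermartingales and stability under pasting
is familiar from risk measures \cite{Del}. For the $G$-expectation, see \cite{STZ}
for the supermartingale property, \cite{NS} for evaluation of a nonlinear martingale
at a stopping time, and \cite[Section 2.3]{HP13} for gluing at a deterministic time,
with domination checked on cylinder functions. The closest argument is the proof of
Theorem 2.3 of Nutz and van Handel \cite{NH}, who glue nearly optimal measures at a
stopping time; see \cite{BBO} for a strong Markov property obtained along that route.
They treat all upper semianalytic functions and condition on $\F_\tau$. This requires
analytic sets, the Jankov--von Neumann selection theorem, and a proof that their
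family of martingale laws is stable under conditioning and pasting. We need none of
these. Our contribution is the delayed gluing argument and the resulting short route
to (\ref{intro}). The discretization of the random variable is as in \cite{HJL}.

Section 2 collects the preliminaries, and Section 3 constructs $\E_{\tau+}$. Section 4
proves the strong Markov property and then derives its version for continuous path
functionals. Numbered references to \cite{HJL} are to its 2017 arXiv version.

\section{Preliminaries}

Throughout, $C$ denotes a finite constant that may change from line to line.

\subsection{$G$-expectation space}

Let $\Omega$ be the space of continuous paths $\omega:[0,\infty)\to\R^d$ with
$\omega_0=0$, under locally uniform convergence. (In \cite{HJL} paths with
$\omega_0\neq0$ are allowed, but they form a polar set.) Let $B$ be the canonical
process, $\F_t=\sigma(B_s:s\le t)$ the raw filtration, and $\F$ the Borel
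$\sigma$-field. Write $C_{b.Lip}$ for bounded Lipschitz functions, and set
\[
L_{ip}(\Omega_t)=\{\phi(B_{r_1},\dots,B_{r_l}):\ l\ge1,\ r_j\in[0,t],\
\phi\in C_{b.Lip}(\R^{l\times d})\},\qquad
\Lip=\bigcup_{t\ge0}L_{ip}(\Omega_t).
\]
Fix a monotone sublinear function $G$ on the symmetric $d\times d$ matrices; it may
be degenerate. Let $\E$ be the $G$-expectation \cite{Peng}, and let $L^p_G(\Omega_t)$
and $L^p_G(\Omega)$ be the completions of these spaces under
$\|\xi\|_p=\E[|\xi|^p]^{1/p}$. Under $\E$, the process $B$ has independent stationary
increments and $\E[|B_t-B_s|]\le C\sqrt{|t-s|}$. In terms of the concatenation
\[
(\omega\otimes_t\omega')_r:=\omega_{r\wedge t}+\omega'_{(r-t)^+},
\]
which is jointly continuous in $(t,\omega,\omega')$, Peng's definition of the
conditional $G$-expectation reads
\begin{equation}\label{Et}
\E_t[\xi](\omega)=\E[\xi(\omega\otimes_t\cdot)],\qquad \xi\in\Lip.
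\end{equation}
This function is defined at every $\omega$ and belongs to $L_{ip}(\Omega_t)$.

\begin{proposition}[\cite{Peng}]\label{basic}
The map $\E_t$ extends to a monotone sublinear contraction from $L^1_G(\Omega)$ to
$L^1_G(\Omega_t)$, and $\E_0=\E$. For $\xi\in L^1_G(\Omega)$:
\begin{description}
\item[{\rm(i)}] $\E_t[\eta\xi+\eta']=\eta\,\E_t[\xi]+\eta'$ if
$\eta,\eta'\in L^1_G(\Omega_t)$ and $\eta$ is bounded and nonnegative;
\item[{\rm(ii)}] $\E_s[\E_t[\xi]]=\E_{s\wedge t}[\xi]$.
\end{description}
\end{proposition}

\begin{theorem}[\cite{DHP,HP09}]
There is a weakly compact set $\mathcal P$ of probability measures on $(\Omega,\F)$
such that $\E[\xi]=\sup_{P\in\mathcal P}E_P[\xi]$ for all $\xi\in\Lip$.
\end{theorem}

Fix any such $\mathcal P$. The same supremum defines $\E[Z]$ for Borel $Z$ whenever
the integrals exist, and $c(A):=\E[I_A]$ is the associated capacity. A set of
capacity zero is \emph{polar}, and \emph{quasi-surely} (q.s.) means outside a polar
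set. Random variables that agree q.s.\ are identified. The Borel functions with
$\|Z\|_1<\infty$ form a Banach space $\mathbb L^1$, in which every convergent
sequence has a q.s.\ convergent subsequence, and $L^1_G(\Omega)$ is the closure of
$\Lip$ in $\mathbb L^1$ \cite{DHP}.

The next fact is standard (compare \cite[Section 2.2]{HP13}); we include a proof.

\begin{lemma}\label{dom}
Let $Q$ be a probability measure on $(\Omega,\F)$ with $E_Q[\xi]\le\E[\xi]$ for all
$\xi\in\Lip$. Then $E_Q[Z]\le\E[Z]$ for all bounded Borel $Z$.
\end{lemma}

\begin{proof}
The functions $P\mapsto E_P[\xi]$, $\xi\in\Lip$, form a subspace of $C(\mathcal P)$.
By hypothesis, assigning $E_Q[\xi]$ to such a function gives a well-defined linear
functional dominated by $f\mapsto\max_{\mathcal P}f$. By the Hahn--Banach and Riesz
theorems, it is integration against a probability measure $\mu$ on $\mathcal P$.
Thus $Q$ and $\int P\,\mu(dP)$ agree on $\Lip$, so they are equal. Hence
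$E_Q[Z]=\int E_P[Z]\,\mu(dP)\le\E[Z]$.
\end{proof}

\subsection{Stochastic differential equations driven by $G$-Brownian motion}

For $s\ge0$ and $\eta\in L^2_G(\Omega_s;\R^n)$, consider the equation
\begin{equation}\label{SDE}
dX_t=b(X_t)\,dt+\sum_{i,j=1}^d h_{ij}(X_t)\,d\langle B^i,B^j\rangle_t
+\sum_{j=1}^d\sigma_j(X_t)\,dB^j_t,\quad t\ge s,\qquad X_s=\eta,
\end{equation}
under the assumptions of \cite{HJL}:
\begin{description}
\item[(H1)] $h_{ij}=h_{ji}$ for all $i,j$;
\item[(H2)] the maps $b,h_{ij},\sigma_j:\R^n\to\R^n$ are Lipschitz.
\end{description}
It has a unique solution $X^{s,\eta}$, with $X^{s,\eta}_t\in L^2_G(\Omega_t;\R^n)$
\cite{Peng,Gao}. We write $X^x=X^{0,x}$ and take a progressively measurable version
with q.s.\ continuous paths. We quote two standard estimates. The first comes from
Gronwall's inequality \cite[Chapter V, Section 3]{Peng}, and the second from the
Burkholder--Davis--Gundy inequality and the moment bounds in \cite{Gao}; see also
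\cite[Section 4]{HJPS}.

\begin{lemma}
For each $T>0$ there is a constant $C$ such that, for $0\le s\le t\le T$, $x\in\R^n$
and $\eta,\eta'\in L^2_G(\Omega_s;\R^n)$,
\begin{align}
\E_s[|X^{s,\eta}_t-X^{s,\eta'}_t|^2]&\le C|\eta-\eta'|^2,\label{stab}\\
\E[\sup_{r\in[s,t]}|X^x_r-X^x_s|^4]&\le C(1+|x|^4)(t-s)^2.\label{incr}
\end{align}
\end{lemma}

For $0<\delta\le1$, put
$w^x_T(\delta):=\sup\{|X^x_r-X^x_{r'}|:r,r'\in[0,T],\ |r-r'|\le\delta\}$. Any such
pair $r,r'$ lies in an interval $[k\delta,(k+2)\delta]$ with $0\le k\le T/\delta$.
Summing (\ref{incr}) over these intervals gives, with $C$ depending on $T$,
\begin{equation}\label{mod}
\E[w^x_T(\delta)^4]\le C(1+|x|^4)\,\delta.
\end{equation}

\section{Construction of the conditional $G$-expectation $\E_{\tau+}$}

Fix an optional time $\tau$, that is, a map $\tau:\Omega\to[0,\infty)$ with
$\{\tau<t\}\in\F_t$ for all $t$. Let
\[
\F_{\tau+}=\{A\in\F:\ A\cap\{\tau<t\}\in\F_t\text{ for all }t\ge0\}.
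\]
Recall that a progressively measurable process evaluated at $\tau$ is
$\F_{\tau+}$-measurable.

\subsection{The construction on $\Lt$}

Let $\mathcal S$ be the vector space of finite sums $\sum_i\xi_iI_{A_i}$, where
$\xi_i\in\Lip$ and $\{A_i\}$ is an $\F_{\tau+}$-partition of $\Omega$. Let $\Lt$ be
its closure in $\mathbb L^1$. Allowing $\xi_i\in L^1_G(\Omega)$, as in \cite{HJL},
gives the same closure. The space $\Lt$ contains $L^1_G(\Omega)$ and is stable under
multiplication by $I_A$ for $A\in\F_{\tau+}$. By uniform approximation, it also
contains every bounded $\F_{\tau+}$-measurable function.

For $\xi\in\Lip$, we write $M^\xi_t(\omega)$ for the right-hand side of (\ref{Et}).

\begin{proposition}\label{construct}
There is a unique continuous map $\E_{\tau+}:\Lt\to\Lt$ such that, on $\mathcal S$,
\begin{equation}\label{def}
\E_{\tau+}\Big[\sum_i\xi_iI_{A_i}\Big]=\sum_iM^{\xi_i}_\tau I_{A_i}.
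\end{equation}
Its values have $\F_{\tau+}$-measurable versions, and
\begin{equation}\label{contr}
\|\E_{\tau+}[Z]-\E_{\tau+}[Z']\|_1\le\|Z-Z'\|_1,\qquad Z,Z'\in\Lt.
\end{equation}
\end{proposition}

We prepare the proof with two lemmas.

\begin{lemma}\label{super}
Let $\xi\in\Lip$ and $P\in\mathcal P$. Then $M^\xi$ is a bounded $P$-supermartingale,
all of whose paths are continuous. In particular, $E_P[M^\xi_\rho]\le\E[\xi]$ for
every optional time $\rho$.
\end{lemma}

\begin{proof}
Write $\xi=\phi(B_{r_1},\dots,B_{r_l})$ and $M=M^\xi$. Since $\phi$ is Lipschitz,
(\ref{Et}) gives at every $\omega$
\begin{equation}\label{cont}
|M_t-M_s|\le C\Big(\sum_{j}|B_{r_j\wedge t}-B_{r_j\wedge s}|+\sqrt{|t-s|}\Big),
\end{equation}
so the paths are continuous. For $s\le t$ and $0\le\eta\in L_{ip}(\Omega_s)$,
Proposition \ref{basic} yields
\[
E_P[\eta(M_t-M_s)]\le\E[\eta(M_t-M_s)]=\E\big[\eta(\E_s[M_t]-M_s)\big]=0.
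\]
Such $\eta$ are dense in the nonnegative cone of $L^1(\Omega,\F_s,P)$, so $M$ is a
supermartingale. It starts at $\E[\xi]$ and equals $\xi$ from time $\max_jr_j$ on.
The last assertion is therefore the classical optional sampling theorem for optional
times \cite[Theorem 1.3.22]{KS}.
\end{proof}

\begin{lemma}\label{key}
If $Z=\sum_i\xi_iI_{A_i}\in\mathcal S$, then
$\E[\sum_iM^{\xi_i}_\tau I_{A_i}]\le\E[Z]$.
\end{lemma}

\begin{proof}
Fix $P\in\mathcal P$, $\varepsilon>0$ and a weakly dense sequence $(R_k)$ in
$\mathcal P$. Put $\rho:=\tau+\varepsilon$ and
$\omega*\omega':=\omega\otimes_{\rho(\omega)}\omega'$.

Let $\omega\in A_i$ and $s=\rho(\omega)$. Then $\omega$ belongs to the set
$A_i\cap\{\tau<s\}\in\F_s$, and so does every path that agrees with $\omega$ on
$[0,s]$. Hence $Z(\omega*\cdot)=\xi_i(\omega*\cdot)$, which is a bounded continuous
function. By (\ref{Et}) and the density of $(R_k)$,
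\[
\sup_kE_{R_k}[Z(\omega*\cdot)]=V(\omega)\quad\text{for all }\omega,
\qquad\text{where }V:=\sum_iM^{\xi_i}_\rho I_{A_i}.
\]
Let $\kappa(\omega)$ be the first $k$ with
$E_{R_k}[Z(\omega*\cdot)]>V(\omega)-\varepsilon$. By Fubini's theorem $\kappa$ is
Borel, so we may define a probability measure $Q$ by
\[
E_Q[F]:=\int E_{R_{\kappa(\omega)}}[F(\omega*\cdot)]\,P(d\omega),
\qquad F\text{ bounded and Borel}.
\]
For $F=\zeta\in\Lip$, the integrand is at most $M^\zeta_\rho(\omega)$ by (\ref{Et}).
So Lemma \ref{super} gives
\[
E_Q[\zeta]\le E_P[M^\zeta_\rho]\le\E[\zeta].
\]
Lemma \ref{dom} now applies to $Q$, and the choice of $\kappa$ gives
\[
E_P\Big[\sum_iM^{\xi_i}_{\tau+\varepsilon}I_{A_i}\Big]-\varepsilon\le E_Q[Z]\le\E[Z].
\]
Let $\varepsilon\downarrow0$, using path continuity and bounded convergence under the
single measure $P$. Then take the supremum over $P\in\mathcal P$.
\end{proof}

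\begin{proof}[Proof of Proposition \ref{construct}]
Take representations of $Z,Z'\in\mathcal S$. Refining a partition does not change the
right-hand side of (\ref{def}), so we may assume $Z=\sum_i\xi_iI_{A_i}$ and
$Z'=\sum_i\xi'_iI_{A_i}$. By (\ref{Et}), $|M^{\xi_i}-M^{\xi_i'}|\le M^{|\xi_i-\xi_i'|}$
everywhere. Lemma \ref{key}, applied to $|Z-Z'|$, therefore gives
\[
\Big\|\sum_iM^{\xi_i}_\tau I_{A_i}-\sum_iM^{\xi'_i}_\tau I_{A_i}\Big\|_1
\le\E\Big[\sum_iM^{|\xi_i-\xi_i'|}_\tau I_{A_i}\Big]\le\|Z-Z'\|_1 .
\]
Thus (\ref{def}) depends only on the q.s.\ class of $Z$, and it is a contraction on
$\mathcal S$. Its values are bounded and $\F_{\tau+}$-measurable, so they lie in $\Lt$.
It extends uniquely to the closure of $\mathcal S$, and measurability is preserved
along q.s.\ convergent subsequences.
\end{proof}

\subsection{Some properties of $\E_{\tau+}$}

Only the first three of the following properties are needed for the main theorem.

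\begin{proposition}\label{prop}
Let $Z,Z_i\in\Lt$.
\begin{description}
\item[{\rm(i)}] $\E_{\tau+}[\sum_iZ_iI_{A_i}]=\sum_i\E_{\tau+}[Z_i]I_{A_i}$ for
finitely many disjoint sets $A_i\in\F_{\tau+}$.
\item[{\rm(ii)}] $\E_{\tau+}[\eta]=\eta$ if $\eta$ is bounded and
$\F_{\tau+}$-measurable.
\item[{\rm(iii)}] $\E_{\tau+}[\xi]=\E_{\tau+}[\E_s[\xi]]$ q.s.\ on $\{\tau\le s\}$, for
$\xi\in L^1_G(\Omega)$ and $s\ge0$.
\item[{\rm(iv)}] $\E[\E_{\tau+}[Z]]=\E[Z]$.
\end{description}
\end{proposition}

\begin{proof}
By (\ref{contr}), it suffices to treat $Z,Z_i\in\mathcal S$, simple $\eta$, and
$\xi\in\Lip$. Then (i) and (ii) can be read off from (\ref{def}).

For (iii), put $\zeta=\E_s[\xi]\in\Lip$. Proposition \ref{basic} (ii) gives
$M^\zeta_t=M^\xi_t$ q.s.\ for each $t\le s$. By path continuity, this holds for all
$t\le s$ outside one polar set, and we may put $t=\tau$.

In (iv), the inequality ``$\le$'' is Lemma \ref{key}. The reverse inequality holds
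because optional sampling gives $E_P[\xi_iI_{A_i}]\le E_P[M^{\xi_i}_\tau I_{A_i}]$ for
each $P\in\mathcal P$.
\end{proof}

\begin{remark}\upshape
Our operator is the one in \cite[Section 3.1]{HJL}. There, for $\xi\in\Lip$,
$\E_{\tau+}[\xi]$ is defined as the $\mathbb L^1$-limit of
$\sum_s\E_s[\xi]I_{\{\tau_k=s\}}=M^\xi_{\tau_k}$, where the $\tau_k$ are discrete
stopping times converging uniformly to $\tau$. By (\ref{cont}), and by (\ref{mod}) for
$X=B$, this limit exists and equals $M^\xi_\tau$. The operator is then extended to
$L^1_G(\Omega)$ by continuity, to finite sums by the rule in Proposition \ref{prop} (i),
and to $\Lt$ by continuity again. By (\ref{contr}) and Proposition \ref{prop} (i), each
of these steps is legitimate and produces our operator.
\end{remark}

\section{Strong Markov property for $G$-SDEs}

Fix $x\in\R^n$, $\varphi\in C_{b.Lip}(\R^{m\times n})$ and $0\le t_1\le\dots\le t_m<\infty$.
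Set
\[
\xi_s:=\varphi(X^x_{s+t_1},\dots,X^x_{s+t_m})\in L^1_G(\Omega),\qquad
u(y):=\E[\varphi(X^y_{t_1},\dots,X^y_{t_m})].
\]
We begin with deterministic times. The freezing argument below is the usual one;
compare \cite[Chapter V, Section 3]{Peng}.

\begin{lemma}\label{markov}
The function $u$ is bounded and Lipschitz, and $\E_s[\xi_s]=u(X^x_s)$ for each $s\ge0$.
\end{lemma}

\begin{proof}
For $\eta\in L^2_G(\Omega_s;\R^n)$, put
$U_s(\eta):=\E_s[\varphi(X^{s,\eta}_{s+t_1},\dots,X^{s,\eta}_{s+t_m})]$. By
sublinearity, the conditional Cauchy--Schwarz inequality and (\ref{stab}),
\begin{equation}\label{U}
|U_s(\eta)-U_s(\eta')|\le C|\eta-\eta'|\quad\text{q.s.}
\end{equation}
In particular, the bounded function $u=U_0$ is Lipschitz.

Let $\theta_s\omega=\omega_{s+\cdot}-\omega_s$. As
$\theta_s(\omega\otimes_s\omega')=\omega'$, formula (\ref{Et}) gives
$\E_s[\zeta\circ\theta_s]=\E[\zeta]$ for $\zeta\in\Lip$. So
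$\zeta\mapsto\zeta\circ\theta_s$ extends to an isometry of each $L^p_G(\Omega)$, and the
identity persists. This isometry carries the sums that define the integrals in
(\ref{SDE}) over $[0,t]$ to those over $[s,s+t]$. By uniqueness,
$X^{s,y}_{s+t}=X^y_t\circ\theta_s$ for $y\in\R^n$, and hence $U_s(y)=u(y)$ q.s.

Uniqueness also gives $X^x_{s+t}=X^{s,X^x_s}_{s+t}$, so $\E_s[\xi_s]=U_s(X^x_s)$. By
(\ref{U}), outside one polar set,
\[
|\E_s[\xi_s]-u(y)|\le C|X^x_s-y|\qquad\text{for all }y\in\mathbb Q^n.
\]
At each such $\omega$, let $y\to X^x_s(\omega)$.
\end{proof}

The standing assumption on $\tau$ in \cite{HJL}, which we have not used so far, is
\begin{description}
\item[(H3)] $c(\{\tau>T\})\to0$ as $T\to\infty$.
\end{description}

\begin{theorem}[Hu--Ji--Liu]\label{main}
Assume (H1) and (H2), and let $\tau$ be an optional time satisfying (H3). Then
$\varphi(X^x_{\tau+t_1},\dots,X^x_{\tau+t_m})$ belongs to $\Lt$, and
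\[
\E_{\tau+}[\varphi(X^x_{\tau+t_1},\dots,X^x_{\tau+t_m})]
=\E[\varphi(X^y_{t_1},\dots,X^y_{t_m})]_{y=X^x_\tau}.
\]
\end{theorem}

\begin{proof}
Put $Y_s:=u(X^x_s)\in L^1_G(\Omega)$. We must show that $\xi_\tau\in\Lt$ and
$\E_{\tau+}[\xi_\tau]=Y_\tau$. For integers $T,N\ge1$, the sets
\[
A_k:=\{(k-1)/N\le\tau<k/N\}\in\F_{\tau+},\qquad 1\le k\le NT,
\]
partition $\{\tau<T\}$. Define two elements of $\Lt$ by
\[
\xi^N:=\sum_k\xi_{k/N}I_{A_k},\qquad Y^N:=\sum_kY_{k/N}I_{A_k}.
\]
Since $\tau<k/N$ on $A_k$, Proposition \ref{prop} (i), (iii) and Lemma \ref{markov} give
\[
\E_{\tau+}[\xi^N]=\sum_k\E_{\tau+}\big[\E_{k/N}[\xi_{k/N}]\big]I_{A_k}
=\sum_k\E_{\tau+}[Y_{k/N}]I_{A_k}=\E_{\tau+}[Y^N].
\]
Because $\varphi$ and $u$ are Lipschitz,
\[
|\xi^N-\xi_\tau I_{\{\tau<T\}}|+|Y^N-Y_\tau I_{\{\tau<T\}}|\le C\,w^x_{T+t_m}(1/N).
\]
By (\ref{mod}), the right-hand side tends to $0$ in $\mathbb L^1$ as $N\to\infty$. Hence
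$\xi_\tau I_{\{\tau<T\}}\in\Lt$, and by (\ref{contr}) and Proposition \ref{prop} (ii),
\begin{equation}\label{local}
\E_{\tau+}[\xi_\tau I_{\{\tau<T\}}]=\E_{\tau+}[Y_\tau I_{\{\tau<T\}}]
=Y_\tau I_{\{\tau<T\}}.
\end{equation}
Finally, $\xi_\tau$ and $Y_\tau$ are bounded. By (H3), $\xi_\tau I_{\{\tau<T\}}\to\xi_\tau$
and $Y_\tau I_{\{\tau<T\}}\to Y_\tau$ in $\mathbb L^1$ as $T\to\infty$. The theorem follows
from (\ref{contr}).
\end{proof}

\begin{remark}\upshape
Assumption (H3) was used only in the last step. The operator $\E_{\tau+}$ exists, and
(\ref{local}) holds, for every finite optional time.
\end{remark}

This completes the proof of the main result. We close by recovering two of its
consequences, Theorem 4.4 of \cite{HJL} and the restarting of $G$-Brownian motion.
Let $\Omega'=C([0,\infty);\R^n)$, with the topology of locally uniform convergence.

\begin{corollary}\label{path}
Assume (H1)--(H3) and let $\Phi\in C_b(\Omega')$. Then $\Phi(X^x_{\tau+\cdot})\in\Lt$ and
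\[
\E_{\tau+}[\Phi(X^x_{\tau+\cdot})]=\E[\Phi(X^y_\cdot)]_{y=X^x_\tau}.
\]
\end{corollary}

\begin{proof}
We may assume $|\Phi|\le1$. Write $u_\Phi(y)=\E[\Phi(X^y_\cdot)]$ and fix $\varepsilon>0$.
Choose $T$ with $c(\{\tau>T\})\le\varepsilon$. By (\ref{incr}), every sufficiently large
$R\ge|x|$ satisfies $c(\{\sup_{s\le T}|X^x_s|>R\})\le\varepsilon$. By (\ref{mod}) and the
Arzel\`a--Ascoli theorem, there is a compact set $K\subset\Omega'$ with
$c(\{X^y_\cdot\notin K\})\le\varepsilon$ for all $|y|\le R$. The set
$K'=\{\gamma_{s+\cdot}:\gamma\in K,\ 0\le s\le T\}\supset K$ is compact too.

The Stone--Weierstrass theorem and a truncation provide a bounded Lipschitz cylinder
function $\Psi$ with $|\Psi|\le1$ everywhere and $|\Phi-\Psi|\le\varepsilon$ on $K'$. Then
$|u_\Phi-u_\Psi|\le3\varepsilon$ on $\{|y|\le R\}$. So $u_\Phi$ is continuous, as a locally
uniform limit of Lipschitz functions. Moreover,
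\[
\|\Phi(X^x_{\tau+\cdot})-\Psi(X^x_{\tau+\cdot})\|_1\le5\varepsilon,\qquad
\|u_\Phi(X^x_\tau)-u_\Psi(X^x_\tau)\|_1\le7\varepsilon.
\]
Apply Theorem \ref{main} to $\Psi$, use (\ref{contr}), and let $\varepsilon\downarrow0$.
\end{proof}

\begin{corollary}
If $\tau$ satisfies (H3), then for every $\Phi\in C_b(\Omega)$,
\[
\E_{\tau+}[\Phi(B_{\tau+\cdot}-B_\tau)]=\E[\Phi(B_{\tau+\cdot}-B_\tau)]=\E[\Phi(B_\cdot)].
\]
\end{corollary}

\begin{proof}
Apply Corollary \ref{path} to $X^y=y+B$, $x=0$ and the functional
$\gamma\mapsto\Phi(\gamma_\cdot-\gamma_0)$. Then use Proposition \ref{prop} (iv).
\end{proof}

\end{document}
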